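\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}

\title[Euler-Poisson blowup without radial symmetry]{Finite time blowup for the pressure-less Euler-Poisson equations in multi-dimensions without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\pa{\partial}
\def\grad{\nabla}
\def\div{\nabla\cdot}
\def\eps{\varepsilon}
\def\u{\mathbf{u}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\e{\mathbf{e}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\bv{\mathbf{v}}
\def\E{\mathbf{E}}
\def\G{\mathbf{G}}
\def\X{\mathbf{X}}
\def\cX{\mathcal{X}^s}
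\def\cT{\mathcal{T}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\Q{\mathbb{Q}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the repulsive pressure-less Euler-Poisson equations in dimensions $n\geq2$, with no symmetry imposed on the data. Critical thresholds for this system are known in 1D and under radial symmetry. We obtain two results for general data. (i) With zero background, every nontrivial irrotational solution with localized density and decaying velocity blows up in finite time. So do large classes of solutions with vorticity. (ii) With zero background, or with positive background and $n\neq4$, finite time blowup occurs on an open dense subset of the Sobolev phase space, with no restriction on the size or the vorticity of the data. In particular, blowup from arbitrarily small data can be stable.
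\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}
This paper concerns the pressure-less Euler-Poisson equations in $\R^n$,
\begin{equation}\label{eq:EP}
\begin{cases}
\pa_t\rho+\div(\rho\u)=0,\\
\pa_t\u+(\u\cdot\grad)\u=\kappa\E,\\
\E=-\grad\phi,\quad-\Delta\phi=\rho-c,
\end{cases}
\end{equation}
with initial data $(\rho_0,\u_0)$. The unknowns are the density $\rho\geq0$ and the velocity $\u$. The force is repulsive, $\kappa>0$, and $c\geq0$ is a constant background. The system describes a cloud of like charges when $c=0$, and a cold electron plasma when $c>0$. The basic question is to decide which initial data give globally regular solutions.

\subsection{Critical thresholds in 1D and under radial symmetry}
In one dimension, the question was answered by Engelberg, Liu and Tadmor \cite{ELT}. For instance, when $c>0$ the solution is global if and only if $(\pa_xu_0)^2<\kappa(2\rho_0-c)$ everywhere. This subcritical region contains a neighborhood of the equilibrium.

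For $n\geq2$, the theory is built on radial symmetry. The zero background case was studied in \cite{ELT,Masaki,WTB}. Tan \cite{Tan} treated all radial data without swirl satisfying $\rho_0-c\in H^s$ and $\u_0\in H^{s+1}$, $s>\frac n2$, for every $c\geq0$. His threshold is a region $\Sigma\subset\R^4$, defined implicitly through an ODE system along characteristic paths. More explicit descriptions were later given by Bhatnagar and Liu \cite{BL}. For $c>0$ and $n\neq4$, Carrillo and Shu \cite{CS} and Rozanova \cite{Roz1} found that global radial solutions are exceptional. The reason, which goes back to Dawson \cite{Dawson}, is that neighboring shells oscillate with different periods. In dimension four the periods agree, and small radial data give global solutions \cite{Roz2}.

\subsection{Beyond radial symmetry}
Without symmetry, the dynamics along a characteristic path is no longer closed. The velocity gradient obeys
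\begin{equation}\label{eq:riccati}
(\pa_t+\u\cdot\grad)\grad\u=-(\grad\u)^2+\kappa\grad\E,
\end{equation}
where $\grad\E$ is a singular integral of $\rho-c$. For attractive forces, the trace of \eqref{eq:riccati} has a favorable sign, which leads to blowup criteria \cite{ChaeT,ChengT}. For repulsive forces the sign is reversed, and one faces the problem of controlling the spectral gap of $\grad\u$; see \cite{WTB,Tan}. Even non-symmetric perturbations of radial solutions are left as an open problem in \cite{Tan}.

Related systems point in both directions. Small irrotational perturbations of a constant state in 3D are global if pressure is added \cite{Guo}, and also in the pressure-less model for ions \cite{EJW}. These results rely on dispersion, which \eqref{eq:EP} lacks. On the other hand, there is a nonexistence result for compactly supported flows with pressure \cite{Per90}, and a precise description of density blowup for the ion model in 1D \cite{BKK}.

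\medskip
In this paper, we remove the symmetry assumption, and show that the subcritical region essentially disappears in multi-dimensions.

For $c=0$, we follow the \emph{action} along characteristic paths instead of $\grad\u$. If an irrotational flow stays regular, each of its paths minimizes the action. This is incompatible with the expansion of a repulsive cloud into a medium nearly at rest. The argument needs no bound on the spectral gap, and gives blowup for every such flow (Theorem \ref{thm:zero}). It also gives a necessary condition for global regularity with an optimal constant, and a lifespan bound of optimal order (Theorem \ref{thm:quant}).

For $c\geq0$, we find a blowup criterion which is stable under arbitrary perturbations. It implies that the data of global solutions are nowhere dense, unless $n=4$ and $c>0$ (Theorem \ref{thm:generic}).

The main results are stated in Section \ref{sec:main}. Section \ref{sec:zero} treats the zero background case, and Section \ref{sec:generic} treats generic blowup. Section \ref{sec:discussion} lists the cases that we do not settle.

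\section{The characteristic flow and the main results}\label{sec:main}

\subsection{Classes of solutions}
Fix $n\geq2$ and $s>\frac n2$. The phase space $\cX$ consists of the pairs $(\rho,\u)$ such that $\u\in H^{s+1}$ and $\rho=c+\div\E\geq0$ for a gradient field $\E\in H^{s+1}$. Distances are measured in the norm
\[Y=\|\E\|_{H^{s+1}}+\|\u\|_{H^{s+1}}.\]
In terms of the projection $\Q$ onto gradient fields, the continuity equation reads
\begin{equation}\label{eq:Et}
\pa_t\E+\Q(\rho\u)=0.
\end{equation}
This is the class considered in \cite{Tan}, with the condition $\E_0\in L^2$ made explicit. By \eqref{eq:EP} and \eqref{eq:Et}, that condition is necessary for $\u$ to stay in $L^2$.

\begin{theorem}[Local wellposedness]\label{thm:local}
Each datum in $\cX$ generates a unique maximal solution in $C([0,T_*);\cX)$. If $T_*<\infty$, then $\int_0^{T_*}\|\grad\u\|_{L^\infty}dt=\infty$. Moreover, for $0\leq t_0\leq t<T_*$,
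\begin{equation}\label{eq:tame}
Y(t)\leq CY(t_0)\exp\Big(C\int_{t_0}^t\big(1+\|\grad\u\|_{L^\infty}+\|\rho\|_{L^\infty}\big)\,d\tau\Big).
\end{equation}
\end{theorem}

This result is standard; see \cite[Theorem 3.1]{Tan}. The bound \eqref{eq:tame} is the usual energy estimate. One uses \eqref{eq:Et} for $\|\E\|_{L^2}$, and the commutator estimate \cite{KP}, \cite[\S3.6]{Taylor}
\[\|[\mathcal P,f]g\|_{L^2}\leq C\big(\|\grad f\|_{L^\infty}\|g\|_{H^s}+\|f\|_{H^{s+1}}\|g\|_{L^\infty}\big)\]
with $\mathcal P=(1-\Delta)^{s/2}\pa_j$ for $\rho-c$, and with $\mathcal P=(1-\Delta)^{(s+1)/2}$ for $\u$.

When $c=0$ and $n=2$, the condition $\E_0\in L^2$ forces $\rho_0\equiv0$. To include planar clouds, as well as velocities that do not decay, we use a wider class when $c=0$.

\begin{definition}[Regular solutions]\label{def:regular}
Let $c=0$ and $0\leq\rho_0\in L^1\cap L^\infty$. If $n=2$, assume also that $\int\rho_0\ln(2+|\x|)\,d\x<\infty$. A solution of \eqref{eq:EP} is \emph{regular} on $[0,T)$ if
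\begin{itemize}
\item[(i)] $\u\in C^1([0,T)\times\R^n)$, and $\u,\grad\u$ are bounded on $[0,T']\times\R^n$ for each $T'<T$;
\item[(ii)] $\rho(t)$ is the push-forward of $\rho_0$ by the flow of $\u$, and $\phi=N*\rho$.
\end{itemize}
Here $N=-\frac1{2\pi}\ln|\x|$ if $n=2$, and $N=\frac{|\x|^{2-n}}{(n-2)\sigma_n}$ if $n\geq3$, with $\sigma_n=|\mathbb S^{n-1}|$.
\end{definition}

For $c=0$ and $n\geq3$, the solutions of Theorem \ref{thm:local} with finite mass are regular, and $\u_0$ and $\grad\u_0$ vanish at infinity. Regular solutions conserve the mass and the energy,
\[M=\int\rho\,d\x,\qquad H=K+P,\qquad K=\frac12\int\rho|\u|^2\,d\x,\quad P=\frac\kappa2\int\rho\phi\,d\x.\]

In either class, let $\X(t,\ba)$ be the characteristic path issued from the label $\ba$. Each $\X(t,\cdot)$ is a $C^1$ diffeomorphism of $\R^n$. A dot denotes the time derivative at a fixed label, so that $\ddot\X=\kappa\E(t,\X)$. We write
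\[F=\grad_\ba\X,\qquad J=\det F,\qquad\text{so that}\qquad \dot F=(\grad\u)F,\quad\rho J=\rho_0.\]
Finally, we set $U=\limsup_{|\x|\to\infty}|\u_0(\x)|$.

\subsection{The action along characteristic paths}
For a regular solution, define
\[A(t,\ba)=\int_0^t\Big(\frac12|\dot\X|^2-\kappa\phi(\tau,\X)\Big)\,d\tau.\]
The next lemma combines two classical facts, Weber's formula and the Weierstrass argument for fields of extremals.

\begin{lemma}\label{lem:action}
Let $\gamma:[0,T]\to\R^n$ be a $C^1$ path with $\gamma(T)=\X(T,\ba)$. Define $\y(t)$ by $\X(t,\y(t))=\gamma(t)$. If $\y$ stays in an open set on which $\u_0=\grad S_0$, then
\begin{equation}\label{eq:action}
A(T,\ba)\leq S_0(\gamma(0))-S_0(\ba)+\int_0^T\Big(\frac12|\gamma'|^2-\kappa\phi(t,\gamma)\Big)\,dt.
\end{equation}
\end{lemma}
\begin{proof}
Differentiation under the integral gives
\[\grad_\ba A=\int_0^t\big(\dot F^T\dot\X+F^T\ddot\X\big)\,d\tau=F^T\dot\X-\u_0.\]
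Since $\gamma'=\u+F\y'$, with $\u$ evaluated at $(t,\gamma)$, we get
\[\frac d{dt}\big(A(t,\y)+S_0(\y)\big)=\frac12|\u|^2-\kappa\phi+\u\cdot(\gamma'-\u)
=\frac12|\gamma'|^2-\kappa\phi-\frac12|\gamma'-\u|^2.\]
Integrate in time, using $\y(0)=\gamma(0)$ and $\y(T)=\ba$.
\end{proof}

As an example, take $\rho\equiv0$, which is the inviscid Burgers equation. For a constant path $\gamma$, \eqref{eq:action} becomes $\frac T2|\u_0(\ba)|^2\leq S_0(\ba+T\u_0(\ba))-S_0(\ba)$. If $U=0$, the right hand side is $o(T)$. So the only global irrotational solution with decaying velocity is $\u\equiv0$. We will see that the Poisson force does not change this conclusion.

\subsection{Main results}
We begin with the zero background case.

\begin{theorem}[Blowup with zero background]\label{thm:zero}
Let $c=0$, and let $\rho_0\not\equiv0$ be as in Definition \ref{def:regular}. There is no global regular solution in any of the following cases.
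\begin{itemize}
\item[(a)] $n\geq3$, $\int|\x|\rho_0\,d\x<\infty$, and $\u_0$ is irrotational and vanishes at infinity.
\item[(b)] $n\geq3$, both $\rho_0$ and the vorticity $\grad\u_0-\grad\u_0^T$ have compact support, and $\u_0$ and $\div\u_0$ vanish at infinity.
\item[(c)] $n=2$, and either $\u_0$ is a gradient outside some ball, or $\rho_0$ has compact support.
\end{itemize}
\end{theorem}

\begin{remark}
Radial flows without swirl are irrotational. Hence, for $c=0$ and densities with finite mass and first moment, part (a) extends the sharp dichotomy of \cite{Tan} from radial to irrotational data, and makes it explicit: \emph{the only subcritical datum is $(\rho_0,\u_0)=(0,0)$}. In part (c), the velocity need not decay, and it is completely arbitrary when $\rho_0$ has compact support.
\end{remark}

For $n\geq3$, the decay of $\u_0$ cannot be dropped. The next theorem quantifies how much outflow at infinity is needed.

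\begin{theorem}[Energy threshold and lifespan]\label{thm:quant}
Let $c=0$ and $n\geq3$. Consider a regular solution on $[0,T)$ with $\rho_0\not\equiv0$, $I_0=\frac12\int|\x|^2\rho_0\,d\x<\infty$ and $\u_0=\grad S_0$.
\begin{itemize}
\item If $T=\infty$, then $H\leq\frac12MU^2$. The constant $\frac12$ is optimal for every $n\geq3$.
\item If $S_0$ is bounded, and $\osc S_0=\sup S_0-\inf S_0$, then
\begin{equation}\label{eq:lifespan}
T\leq\max\Big\{120\sqrt{I_0/H},\ \frac{2M\osc S_0}{H}\Big\}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
If $\u_0\in H^{s+1}$, then $S_0$ is bounded, since it is Lipschitz and lies in $L^{2n/(n-2)}$ up to a constant. For data $(\eps\rho_0,\eps\u_0)\in\cX$, \eqref{eq:lifespan} gives $T_*\leq C\eps^{-1/2}$. This order is optimal. Indeed, rescaling time by $\sqrt\eps$ turns the data into $(\rho_0,\sqrt\eps\,\u_0)$, whose lifespan is bounded below by \eqref{eq:tame}.
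\end{remark}

Our next result allows a positive background. It needs no assumption on moments or vorticity.

\begin{theorem}[Generic blowup]\label{thm:generic}
Let $n\geq2$, $s>\frac n2$ and $c\geq0$, with $n\neq4$ if $c>0$. Then there is an open dense subset of $\cX$ on which $T_*<\infty$. The same holds within the irrotational data in $\cX$.
\end{theorem}

\begin{remark}
Thus no nonempty open set of data is subcritical, and every neighborhood of the equilibrium $(c,0)$ contains an open set of supercritical data. This is the opposite of the situation in 1D with $c>0$, with pressure \cite{Guo}, and for ions \cite{EJW}. To our knowledge, blowup from small data for \eqref{eq:EP} with $c>0$ was previously proved only within symmetry classes, which have empty interior in $\cX$.

For $c>0$, one cannot in general replace the open dense set by the set of all nontrivial data. If $n=2$ and $v\in C_c^\infty(0,\infty)$ is small, then $\u=v(|\x|)\x^\perp/|\x|$ and $\E=-v(|\x|)^2\x/(\kappa|\x|^2)$ define a steady state.
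\end{remark}

Along the way, we obtain the radial threshold of \cite{Tan} in closed form.

\begin{proposition}[Radial data]\label{prop:radial}
Let $n\geq2$, and consider a radial datum $\rho_0(r)$, $\u_0=u_0(r)\x/r$ in $\cX$. If $c=0$ or $n\neq4$, the solution is global only for $(\rho_0,\u_0)=(c,0)$. If $c>0$ and $n=4$, it is global if and only if
\begin{equation}\label{eq:4D}
\Big(\pa_ru_0-\frac{u_0}r\Big)^2<\kappa\big(2\rho_0-\bar\rho_0\big)\quad\text{for all }r\geq0,
\end{equation}
where $\bar\rho_0(r)$ is the average of $\rho_0$ over $\{|\x|<r\}$, and the values at $r=0$ are understood as limits.
\end{proposition}

This proposition is close to known results: see \cite{Masaki,BL} for $c=0$, \cite{CS,Roz1} for $c>0$ and $n\neq4$, and \cite{BL,Roz2} for less explicit criteria when $n=4$. We include a short direct proof, since part of it is needed for Theorem \ref{thm:generic}.

\section{Blowup with zero background}\label{sec:zero}
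Throughout this section, $c=0$, $M>0$, and the solution is regular. Constants may depend on the data, but not on time.

\subsection{Irrotational flows in three or more dimensions}
Let $n\geq3$. Then $\phi\geq0$, and so $0\leq K,P\leq H$. We compare the two quantities
\[\xi_T(\ba)=\frac{|\X(T,\ba)-\ba|}T,\qquad\Phi_T(\ba)=\frac\kappa T\int_0^T\phi(t,\X(t,\ba))\,dt.\]
The first lemma says that a path can outrun the far field only by staying where the potential is large.

\begin{lemma}\label{lem:speed}
Let $\u_0=\grad S_0$ and $V>U$. There is a constant $C_V$ such that
\[(\xi_T(\ba)-V)_+^2\leq2\Phi_T(\ba)+\frac{C_V}T\quad\text{for all $\ba$ and $T$}.\]
\end{lemma}
\begin{proof}
The field $\u_0$ is bounded, and $|\u_0|\leq V$ outside a ball. Integrating along segments, we get $S_0(\z)-S_0(\ba)\leq V|\z-\ba|+C$ for all $\ba,\z$.

Suppose $\xi_T(\ba)>V$. Let $\z$ be the point of the segment from $\ba$ to $\X(T,\ba)$ at distance $VT$ from $\X(T,\ba)$. Apply Lemma \ref{lem:action} to the straight path from $\z$ with speed $V$. Since $A(T,\ba)\geq\frac T2\xi_T^2-T\Phi_T$ and $\phi\geq0$,
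\[\frac12\xi_T^2-\Phi_T\leq V(\xi_T-V)+\frac12V^2+\frac CT.\qedhere\]
\end{proof}

Next, we show that most paths leave the region of large potential. Let $g(t,\x)$ be smooth, Lipschitz and jointly convex. Then $\frac{d^2}{dt^2}g(t,\X)\geq\kappa\grad g\cdot\E$. Integrating and symmetrizing, we obtain the Morawetz inequality
\begin{equation}\label{eq:morawetz}
\begin{split}
&\Big[\int\rho_0\frac d{dt}g(t,\X)\,d\ba\Big]_{t_1}^{t_2}\\
&\qquad\geq\frac\kappa{2\sigma_n}\int_{t_1}^{t_2}\!\!\iint\frac{(\grad g(t,\x)-\grad g(t,\y))\cdot(\x-\y)}{|\x-\y|^n}\rho(\x)\rho(\y)\,d\x\,d\y\,dt.
\end{split}
\end{equation}
The integrand on the right is nonnegative. Space-time weights of this kind are familiar from $N$-body scattering \cite{Graf}.

\begin{lemma}\label{lem:dispersion}
Suppose the solution is global. Then for every $L\geq1$,
\begin{equation}\label{eq:localP}
\int_0^\infty\frac1{1+t}\int_{|\x|\leq L(1+t)}\rho\phi\,d\x\,dt<\infty.
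\end{equation}
If also $\int|\x|\rho_0\,d\x<\infty$, then $\Phi_T\to0$ in measure with respect to $\rho_0\,d\ba$, as $T\to\infty$.
\end{lemma}
\begin{proof}
Take $g=\sqrt{(1+t)^2+|\x|^2}$. The left hand side of \eqref{eq:morawetz} is at most $2(M+\sqrt{2MH})$. On the ball $|\x|\leq2L(1+t)$, the spatial Hessian of $g$ is bounded below by $c_L/(1+t)$. This controls the part of \eqref{eq:localP} in which $\phi$ is generated by the mass in that ball. The remaining mass contributes at most $C(1+t)^{2-n}$ to $\phi$. So \eqref{eq:localP} holds.

Fix $\eps\in(0,1)$ and $T\geq1$. Let $\mathcal A$ be the set of labels with $|\ba|+\int_0^T|\dot\X|\,dt\leq T/\eps$. By Markov's inequality, its complement has mass at most $C\eps$. For $\ba\in\mathcal A$ and $\eps T\leq t\leq T$, we have $|\X|\leq t/\eps^2$. Using $P\leq H$ on $[0,\eps T]$, we find
\[\int_{\mathcal A}\rho_0\Phi_T\,d\ba\leq2H\eps+\frac\kappa T\int_{\eps T}^T\int_{|\x|\leq t/\eps^2}\rho\phi\,d\x\,dt.\]
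The last term tends to zero by \eqref{eq:localP}. Hence $\limsup_{T\to\infty}\int\rho_0\min\{\Phi_T,1\}\,d\ba\leq C\eps$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}(a)]
Suppose the solution is global. Since $U=0$, Lemmas \ref{lem:speed} and \ref{lem:dispersion} show that $\xi_T\to0$ in measure. As $\int\rho_0\xi_T^2\,d\ba\leq2H$, it follows that $\int\rho_0\xi_T\,d\ba\to0$. Therefore
\[\Theta(t):=\int\rho\sqrt{1+|\x|^2}\,d\x=o(t).\]
By \eqref{eq:morawetz}, $\Theta$ is convex, so it must be nonincreasing. A fixed ball then contains half of the mass at all times. The integral of $\rho\phi$ over this ball is bounded below by a positive constant, which contradicts \eqref{eq:localP}.
\end{proof}

With a second moment, the pseudo-conformal identity \cite{IR,Per96} makes the argument quantitative.

\begin{proof}[Proof of Theorem \ref{thm:quant}]
\textit{Step 1: decay of the potential energy.} The function $I=\frac12\int|\x|^2\rho\,d\x$ satisfies the virial identity
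\begin{equation}\label{eq:virial}
I''=2K+(n-2)P=2H+(n-4)P.
\end{equation}
Let $\theta=\sqrt{I_0/H}$, and set
\[Z=\frac12\int\rho|\x-(t+\theta)\u|^2\,d\x+(t+\theta)^2P=I-(t+\theta)I'+(t+\theta)^2H.\]
Then $Z'=(4-n)(t+\theta)P\leq Z/(t+\theta)$. Also $Z(0)\leq4\theta^2H$, because $|I'(0)|\leq2\sqrt{I_0H}$. Hence
\begin{equation}\label{eq:Pdecay}
P(t)\leq\frac{4H\theta}{t+\theta}.
\end{equation}

\textit{Step 2: the two bounds.} Suppose $T=\infty$. By \eqref{eq:virial} and \eqref{eq:Pdecay}, $I(t)/t^2\to H$, that is, $\int\rho_0\xi_t^2\,d\ba\to2H$. Moreover, $\int\rho_0\Phi_t\,d\ba=\frac2t\int_0^tP\,d\tau\to0$. Lemma \ref{lem:speed} now gives $2H\leq MV^2$ for each $V>U$.

Suppose instead that $S_0$ is bounded. Lemma \ref{lem:action} with a constant path gives $A(t,\ba)\leq\osc S_0$. Therefore, for $t<T$,
\[M\osc S_0\geq\int\rho_0A\,d\ba=\int_0^t(H-3P)\,d\tau\geq Ht-12H\theta\ln(1+t/\theta).\]
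The right hand side is at least $Ht/2$ when $t\geq120\theta$. This proves \eqref{eq:lifespan}.

\textit{Step 3: optimality.} Let $\u_0=w(|\x|)\x/|\x|$, where $w$ is smooth and odd, $w'>0$, and $w(r)=1-r^{-1/2}$ for $r\geq4$. Then $U=1$. Let $\rho_0\not\equiv0$ be smooth, radial and supported in $\{L\leq|\x|\leq L+1\}$, with $L\geq4$. Take it so small that $m(\alpha)=\int_0^\alpha\rho_0r^{n-1}dr$ satisfies $\kappa m\leq\frac14$. Then $ww'\geq\kappa m\alpha^{1-n}$ for all $\alpha>0$.

Solve $\ddot r=\kappa m(\alpha)r^{1-n}$ with $r(0)=\alpha$ and $\dot r(0)=w(\alpha)$. The derivative $\Gamma=\pa_\alpha r$ satisfies
\[\frac d{dt}\big(\dot\Gamma\dot r-\Gamma\ddot r\big)=\kappa m'r^{1-n}\dot r\geq0,\qquad
\big(\dot\Gamma\dot r-\Gamma\ddot r\big)\big|_{t=0}=ww'-\kappa m\alpha^{1-n}\geq0.\]
So $\Gamma/\dot r$ is nondecreasing, and $\Gamma\geq\dot r/w\geq1$. Since $\dot r$, $\dot r/r$ and $\dot\Gamma$ are bounded on bounded time intervals, these paths define a global regular solution. It has $2H/M\geq w(L)^2$, which tends to $U^2$ as $L\to\infty$.
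\end{proof}

\subsection{Flows with compactly supported vorticity}
When vorticity is present, we compare the support of $\rho$ with an expanding ball. Assume that $\rho_0$ has compact support, and let
\begin{equation}\label{eq:h}
h(t)=\max\{|\X(t,\ba)|:\ba\in\supp\rho_0\}.
\end{equation}
On bounded time intervals, $\u$ is bounded and $\E$ vanishes uniformly at infinity. Hence
\begin{equation}\label{eq:farspeed}
\limsup_{|\x|\to\infty}|\u(t,\x)|\leq U\quad\text{for each }t.
\end{equation}
The following lemma holds for all $n\geq2$. It says that a slow path outside the expanding ball has always been outside.

\begin{lemma}\label{lem:barrier}
Let $R,v>0$, and suppose $h(\tau)\leq R+v\tau$ on $[0,t]$. Let $\x=\X(t,\ba)$ satisfy
\[d:=|\x|-R-vt\geq0,\qquad w:=\u(t,\x)\cdot\frac{\x}{|\x|}\leq v.\]
Then $|\X(\tau,\ba)|-R-v\tau\geq d+(v-w)(t-\tau)$ on $[0,t]$. In particular, $|\ba|\geq R$.
\end{lemma}
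\begin{proof}
Let $f(\tau)=|\X(\tau,\ba)|-R-v\tau$. Wherever $f\geq0$, we have $(\X-\y)\cdot\X>0$ for all $\y\neq\X$ in the support of $\rho$. Thus $f''\geq\kappa\E\cdot\X/|\X|>0$ there. Since $f(t)\geq0$ and $f'(t)\leq0$, the function $f$ increases as time runs backward from $t$. So it remains nonnegative and convex on $[0,t]$, and lies above its tangent line at $t$.
\end{proof}

We also use the Raychaudhuri argument (compare \cite{ChaeT}), read here as an a priori estimate for global solutions.

\begin{lemma}\label{lem:vacuum}
Suppose the solution is global, $\ba\notin\supp\rho_0$, and $\grad\u_0(\ba)$ is symmetric. Then
\[\int_0^\infty|\grad\u(t,\X(t,\ba))|^2\,dt\leq\div\u_0(\ba).\]
\end{lemma}
\begin{proof}
The potential is harmonic near the path. So \eqref{eq:riccati} holds along it, with $\grad\E$ symmetric and trace free. By uniqueness for this ODE, $\grad\u$ stays symmetric. Its trace $d$ satisfies $\dot d=-|\grad\u|^2\leq-d^2/n$. If $d$ were ever negative, it would blow up. Hence $d\geq0$ at all times, and it remains to integrate the equation for $d$.
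\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}(b)]
Suppose the solution is global. By \eqref{eq:virial}, $I''\geq H$, so that $\liminf_{t\to\infty}h(t)/t\geq\sqrt{H/M}$. Fix $v=\frac12\sqrt{H/M}$. For each $R>h(0)$ there is a first time $t_R$ with $h(t_R)=R+vt_R$, and $t_R\to\infty$ as $R\to\infty$. Pick $\x_*\in\supp\rho(t_R)$ with $|\x_*|=h(t_R)$, and put $\e=\x_*/|\x_*|$. We show that for large $R$, a second path reaches $\x_*$ at time $t_R$. Below, $o(1)$ refers to $R\to\infty$.

\textit{Step 1: the fluid ahead of the front is slow.} Let $C_1=\frac{2\kappa M}{(n-2)\sigma_nv}$, and fix $\ell$ with $C_1\ell^{2-n}<v/4$. For $t\leq t_R$, let $\cO_t=\{|\x|\geq R+vt+\ell\}$. Take $\x=\X(t,\ba)\in\cO_t$, and define $d,w$ as in Lemma \ref{lem:barrier}. If $w\leq v/2$, the lemma gives $|\ba|\geq R$ and
\begin{equation}\label{eq:slow}
|\u(t,\x)|\leq|\u_0(\ba)|+\frac{\kappa M}{\sigma_n}\int_0^t\Big(d+\frac v2(t-\tau)\Big)^{1-n}d\tau\leq o(1)+C_1d^{2-n}.
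\end{equation}
For large $R$, this is less than $v/2$. So $w$ never equals $v/2$ on the connected set $\cO_t$. By \eqref{eq:farspeed}, $w<v/2$ on all of $\cO_t$. Thus $|\ba|\geq R$ and \eqref{eq:slow} hold at every point of $\cO_t$.

\textit{Step 2: it moves almost rigidly.} Let $\tau_0=(\ell+1)/v$ and $t_0=t_R-\tau_0$. The half-space $\Pi=\{\x\cdot\e\geq|\x_*|-1\}$ lies in $\cO_{t_0}$, so all of its labels satisfy $|\ba|\geq R$. By Lemma \ref{lem:vacuum} and the Cauchy-Schwarz inequality, $\int_{t_0}^{t_R}|\grad\u|\,dt=o(1)$ uniformly along the corresponding paths. Hence the flow map $\Psi$ from time $t_0$ to time $t_R$ satisfies $\sup_\Pi|\grad\Psi-\mathrm{Id}|=o(1)$.

\textit{Step 3: conclusion.} Fix $L\geq\ell+1$ with $\tau_0C_1(L-1)^{2-n}<\frac14$, and let $\z=\x_*+L\e$. Applying \eqref{eq:slow} on the unit ball around $\z$, we get $|\Psi(\z)-\z|\leq\frac12$ for large $R$. By Step 2,
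\[|\Psi(\x)-\x|\leq\tfrac12+(L+1)\,o(1)\leq1\quad\text{whenever }|\x-\x_*|\leq1.\]
By Brouwer's theorem, the map $\x\mapsto\x_*+\x-\Psi(\x)$ has a fixed point in this closed ball. So $\x_*\in\Psi(\Pi)$, and the label of $\x_*$ satisfies $|\ba|\geq R$. But that label lies in $\supp\rho_0$, a contradiction.
\end{proof}

\subsection{The two-dimensional case}
For $n=2$, the potential has no sign and the kinetic energy is unbounded. In return, we can control $\phi$ pointwise. Suppose the solution is global, and let
\[\Lambda(t)=\sup_{\x\in\R^2,\,r>0}\frac1r\Big(\int_{B_r(\x)}\rho(t,\y)\,d\y\Big)^3,\qquad D(t)=\frac1M\int\rho_0|\X(t,\ba)-\ba|\,d\ba.\]

\begin{lemma}\label{lem:pointwise}
For all $t\geq0$ and $\x,\y\in\R^2$,
\begin{equation}\label{eq:phibounds}
\phi(t,\y)\leq\frac M{2\pi}\ln\Lambda(t)+C,\qquad-\phi(t,\x)\leq\frac M{2\pi}\ln\big(1+|\x|+D(t)\big)+C.
\end{equation}
At distance at least $\delta$ from $\supp\rho(t)$, we have
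\[|\E|\leq g(t,\delta):=C\min\{\delta^{-1},\Lambda(t)^{1/3}\delta^{-2/3}\},\quad\text{and}\quad\int_0^Lg(t,\delta)\,d\delta\leq C\ln(2+L\Lambda(t)).\]
\end{lemma}
\begin{proof}
Let $\mu(r)$ be the mass within distance $r$ of the point in question. Then $\mu(r)\leq\min\{M,(\Lambda r)^{1/3}\}$. Hence
\[2\pi\phi\leq M\ln\Lambda+\int_0^{1/\Lambda}\frac{\mu(r)}r\,dr\leq M\ln\Lambda+3,\qquad2\pi|\E|\leq\int_\delta^\infty\frac{\mu(r)}{r^2}\,dr.\]
This gives the first bound in \eqref{eq:phibounds} and the bound on $\E$. To integrate $g$, split the integral at $\delta=1/\Lambda$. The second bound in \eqref{eq:phibounds} follows from
\[\ln|\x-\X(t,\ba)|\leq\ln(1+|\ba|)+\ln\big(1+|\x|+|\X(t,\ba)-\ba|\big)\]
and Jensen's inequality.
\end{proof}

The quantity $\Lambda$ is controlled by an interaction Morawetz estimate, in the spirit of \cite{CKSTT}.

\begin{lemma}\label{lem:interaction}
For $T\geq2$,
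\begin{equation}\label{eq:interaction}
\max_{t\leq T}D(t)\leq CT\sqrt{\ln T},\qquad\int_0^T\Lambda(t)\,dt\leq C\sqrt{\ln T}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:phibounds} and Jensen's inequality, $K=H-P\leq C+C\ln(1+D)$. Let $\bar K=\max_{[0,T]}K$. Then $D\leq CT\bar K^{1/2}$ on $[0,T]$. Together these give $\bar K\leq C\ln T$, and the bound on $D$ follows.

Next, consider
\[\mathcal V(t)=\iint\rho_0(\ba)\rho_0(\bb)\frac d{dt}|\X(t,\ba)-\X(t,\bb)|\,d\ba\,d\bb.\]
We have $|\mathcal V|\leq C\sqrt{\ln T}$ on $[0,T]$. By convexity of the norm,
\[\mathcal V(T)-\mathcal V(0)\geq\frac\kappa\pi\int_0^T\!\!\iiint\frac{(\x-\y)\cdot(\x-\z)}{|\x-\y|^2|\x-\z|}\rho(\x)\rho(\y)\rho(\z)\,d\x\,d\y\,d\z\,dt.\]
Let the triangle $\x\y\z$ have sides $l_1\geq l_2\geq l_3$ and opposite angles $\theta_1,\theta_2,\theta_3$. The sum of the kernel over the six permutations of the vertices is
\[\frac{\cos\theta_2+\cos\theta_3}{l_1}+\frac{\cos\theta_1+\cos\theta_3}{l_2}+\frac{\cos\theta_1+\cos\theta_2}{l_3}.\]
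Each numerator is nonnegative, since $\theta_i+\theta_j\leq\pi$. The first is at least $\frac12$, since $\theta_2\leq\frac\pi2$ and $\theta_3\leq\frac\pi3$. So the sum is nonnegative, and it is at least $\frac1{4r}$ when the three points lie in a ball of radius $r$. The triple integral is therefore at least $\Lambda(t)/24$.
\end{proof}

We will use \eqref{eq:interaction} through the following consequence of Jensen's inequality. For large $T$, any $w\geq0$, and $L\leq C(1+w)T\sqrt{\ln T}$,
\begin{equation}\label{eq:jensen}
\frac1T\int_0^T\ln(2+L\Lambda(t))\,dt\leq C\big(\ln(2+w)+\ln\ln T\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:zero}(c)]
It suffices to find a fixed set of labels of positive mass on which
\begin{equation}\label{eq:goal}
|\X(T,\ba)|\leq CT\sqrt{\ln\ln T}\quad\text{for all large }T.
\end{equation}
Indeed, \eqref{eq:goal} gives $\Lambda(t)\geq(Ct\sqrt{\ln\ln t})^{-1}$ for large $t$. Then $\int_0^T\Lambda\,dt\geq C^{-1}\ln T/\sqrt{\ln\ln T}$ for large $T$, which contradicts \eqref{eq:interaction}.

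\textit{Case 1: $\u_0$ is a gradient outside a ball.} Choose $R_0$ such that $\{|\ba|\leq R_0\}$ has positive mass, and $\u_0=\grad S_0$ on a neighborhood of $\{|\ba|\geq R_0\}$. Then $|S_0(\x)|\leq C(1+|\x|)$ for $|\x|\geq R_0$. Given $T$, let $\x=\X(t,\ba)$ maximize $|\X|$ over $t\leq T$ and $|\ba|\leq R_0$. Write $|\x|=wT$. We may assume $|\x|>R_0$, so that $t>0$.

For $\tau\leq t$, the image of $\{|\bb|<R_0\}$ under $\X(\tau,\cdot)$ is an open subset of the closed ball of radius $|\x|$. Hence it does not contain $\x$. So Lemma \ref{lem:action} applies to the constant path $\gamma\equiv\x$. Together with \eqref{eq:phibounds}, it gives
\begin{align*}
\frac{(|\x|-R_0)^2}{2T}&\leq C(1+|\x|)+\kappa\int_0^t\big(\phi(\tau,\X(\tau,\ba))-\phi(\tau,\x)\big)\,d\tau\\
&\leq C(1+|\x|)+C\int_0^T\ln\big(2+(1+|\x|+D(\tau))\Lambda(\tau)\big)\,d\tau.
\end{align*}
By \eqref{eq:interaction} and \eqref{eq:jensen}, $w^2\leq C(1+w+\ln\ln T)$. This proves \eqref{eq:goal} for $|\ba|\leq R_0$.

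\textit{Case 2: $\rho_0$ has compact support.} Define $h$ by \eqref{eq:h}. Given $T$, write $h(T)=h(0)+2vT$. We may assume $v>2\|\u_0\|_{L^\infty}$. For each $R$ with $h(0)<R<h(0)+vT$, there is a first time $t_R<T$ at which $h(t_R)=R+vt_R$. At a point where the support touches this circle, the radial velocity is at least $v$. By \eqref{eq:farspeed} and continuity, the radial velocity equals $v$ at some point with $|\x|\geq R+vt_R$.

By Lemma \ref{lem:barrier}, the path through that point was at distance at least $R+v\tau-h(\tau)>0$ from $\supp\rho(\tau)$ at each time $\tau<t_R$. Its velocity has changed by at least $v/2$ since time zero. Therefore
\[\frac v2\leq\kappa\int_0^Tg\big(\tau,R+v\tau-h(\tau)\big)\,d\tau,\]
where we set $g(\tau,\delta)=0$ for $\delta\leq0$. Now integrate in $R$. Since $R+v\tau-h(\tau)\leq h(T)$, Lemma \ref{lem:pointwise} and \eqref{eq:jensen} give
\[\frac{v^2T}2\leq C\int_0^T\ln\big(2+h(T)\Lambda(\tau)\big)\,d\tau\leq CT\big(\ln(2+v)+\ln\ln T\big).\]
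Thus $v\leq C\sqrt{\ln\ln T}$, and \eqref{eq:goal} holds on $\supp\rho_0$.
\end{proof}

\section{Generic blowup}\label{sec:generic}
We now work in $\cX$, with $c\geq0$. The proof of Theorem \ref{thm:generic} has three parts. We construct small radial solutions whose Jacobian reaches zero at a nonzero rate. We then show that this type of collapse is stable. Finally, we plant such a solution far away in a given flow. Throughout, we write
\[j(t)=\inf_\ba J(t,\ba).\]

\subsection{Radially symmetric solutions}
For radial data, let $m(\alpha)=\int_0^\alpha\rho_0(r)r^{n-1}dr$. The radius $r(t,\alpha)$ of the shell issued from radius $\alpha$ solves
\begin{equation}\label{eq:shell}
\ddot r=\kappa m(\alpha)r^{1-n}-\frac{\kappa c}nr,\qquad r(0)=\alpha,\quad\dot r(0)=u_0(\alpha).
\end{equation}
Both $r$ and $\pa_\alpha r$ are positive for $t<T_*$. If $m(\alpha)>0$, the ODE has a positive solution for all time, because its potential is infinite at $r=0$.

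The next lemma is the phase mixing argument of \cite{Dawson,CS}.

\begin{lemma}\label{lem:mixing}
Let $c>0$ and $n\neq4$. Consider a radial datum in $\cX$, other than $(c,0)$, with $\rho_0(0)>0$. Then the solution of \eqref{eq:shell} satisfies $\pa_\alpha r(t,\alpha)<0$ for some $t,\alpha>0$.
\end{lemma}
\begin{proof}
Let $\omega^2=\kappa c$, and write $r=(nm/c)^{1/n}z$. Then
\begin{equation}\label{eq:z}
\ddot z=\frac{\omega^2}n\big(z^{1-n}-z\big).
\end{equation}
Let $e\geq0$ be the energy of this oscillator, normalized to vanish at the rest point $z=1$. For $x=z-1$, the equation reads
\[\ddot x+\omega^2x=\omega^2\Big(\frac{n-1}2x^2-\frac{n^2-1}6x^3+O(x^4)\Big).\]
The period is analytic in $e$ near $0$. The classical formula for anharmonic oscillations \cite[\S28]{LL} gives
\[\cT(e)=\frac{2\pi}\omega\Big(1+\frac{(n-1)(n-4)}{12\,\omega^2}\,e+O(e^2)\Big).\]
So $\cT'(e)\neq0$ for small $e$.

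The energy $e(\alpha)$ of the shell $\alpha$ is $C^1$ and not identically zero. It tends to zero as $\alpha\to\infty$, since $\rho_0\to c$ and $u_0\to0$. Hence there is an $\alpha$ with $e(\alpha)>0$ and $\lambda:=\frac d{d\alpha}\cT(e(\alpha))\neq0$. For a positive integer $k$, differentiate the identity $r(t+k\cT(e(\alpha)),\alpha)=r(t,\alpha)$ in $\alpha$. We get
\[(\pa_\alpha r)(t+k\cT,\alpha)=\pa_\alpha r(t,\alpha)-k\lambda\dot r(t,\alpha).\]
Choose $t$ with $\lambda\dot r(t,\alpha)>0$, and take $k$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:radial}]
First let $c=0$, and suppose the solution is global. The condition $\E_0\in L^2$ reads $\int_0^\infty m^2r^{1-n}dr<\infty$. As $m$ is nondecreasing, this gives $m\equiv0$ if $n=2$, and $m(\alpha)\leq C\alpha^{(n-2)/2}$ if $n\geq3$. By \eqref{eq:shell},
\[\lim_{t\to\infty}\frac{r(t,\alpha)}t=\Big(u_0(\alpha)^2+\frac{2\kappa m(\alpha)}{(n-2)\alpha^{n-2}}\Big)^{1/2},\]
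where the last term is absent if $n=2$. The left hand side is nondecreasing in $\alpha$, and the right hand side vanishes at infinity. Hence $u_0\equiv0$ and $m\equiv0$.

Now let $c>0$. If $\rho_0(0)=0$, then $\ddot F=-\frac{\kappa c}nF$ at the origin, where $F$ is a multiple of the identity. So the solution is not global, and \eqref{eq:4D} also fails at $r=0$. We may thus assume $\rho_0(0)>0$. Lemma \ref{lem:mixing} settles the case $n\neq4$.

Let $n=4$ and $\omega^2=\kappa c$. The energy $\cE=\frac12\dot r^2+\frac{\kappa m}{2r^2}+\frac{\omega^2}8r^2$ depends only on $\alpha$, and $\pa_t^2(r^2)+\omega^2r^2=4\cE$. Put $p=u_0'(\alpha)$ and $q=u_0(\alpha)/\alpha$. Solving this linear equation, we find
\[Q:=\frac{\pa_\alpha(r^2)}{2\alpha}=b+(1-b)\cos\omega t+\frac{p+q}\omega\sin\omega t,\]
where
\[\omega^2b=\frac{2\cE'(\alpha)}\alpha=2pq+\kappa\rho_0-\frac\kappa2\bar\rho_0+\frac{\omega^2}2.\]
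Thus $Q>0$ for all $t$ if and only if $(p+q)^2<\omega^2(2b-1)$. This is \eqref{eq:4D}, which is therefore necessary.

Conversely, assume \eqref{eq:4D}. The function $Q$ is positive, continuous up to $\alpha=0$, periodic in $t$, and tends to $1$ as $\alpha\to\infty$. So $Q$, $1/Q$ and $\dot Q$ are bounded. Since $r^2=\int_0^\alpha2\beta Q(t,\beta)\,d\beta$, both $u/r=\dot r/r$ and $\pa_ru=\dot Q/Q-\dot r/r$ are bounded. Hence $\grad\u$ is bounded, and the solution is global by Theorem \ref{thm:local}.
\end{proof}

The first zero of the Jacobian could be a tangency in time. We now show that this can be avoided.

\begin{lemma}[Small solutions with transversal collapse]\label{lem:seed}
Let $c=0$ or $n\neq4$. There are radial fields $\u_0\in C_c^\infty$, arbitrarily small in $H^{s+1}$, such that the solution with datum $(c,\u_0)$ has a finite lifespan $T_0$ and the following properties.
\begin{itemize}
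\item[(i)] $\u$ and $\E$ are supported in $\{1\leq|\x|\leq2\}$, and $\X$ extends smoothly to $[0,T_0]\times\R^n$.
\item[(ii)] There is $b>0$ such that $\dot J\leq-b$ wherever $J\leq b$ in $[0,T_0]\times\R^n$.
\item[(iii)] $j(t)\leq C(T_0-t)$ and $\|\grad\u(t)\|_{L^\infty}+\|\rho(t)\|_{L^\infty}\leq C/(T_0-t)$ on $[0,T_0)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\chi$ be smooth, positive on $(1,2)$, and zero elsewhere. For $\beta\in(0,\eps)^2$, take
\[\u_0=q(|\x|)\x,\qquad q(\alpha)=\chi(\alpha)(\beta_1+\beta_2\alpha).\]
Then $r=\alpha z(t,q(\alpha))$, where $z(t,q)>0$ solves \eqref{eq:z} with $z(0)=1$ and $\dot z(0)=q$. When $c=0$, this means $z=1+qt$. The function
\[\Gamma(t,\alpha;\beta):=\pa_\alpha r=z+\alpha q'(\alpha)\,\pa_qz\]
is smooth, and equals $1$ if $t=0$ or $\alpha\notin(1,2)$. For each $\beta$, it takes negative values. This follows from Lemma \ref{lem:mixing} if $c>0$, and from $\Gamma=1+t(\alpha q)'$ if $c=0$.

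At a zero of $\Gamma$ we have $\pa_qz\neq0$, because $z>0$. Varying $\beta$ in the direction $(-\alpha,1)$ leaves $q(\alpha)$ unchanged, and changes $\Gamma$ at the rate $\alpha\chi(\alpha)\pa_qz\neq0$. So $0$ is a regular value of $\Gamma$. Apply Sard's theorem to the projection of the manifold $\{\Gamma=0\}$ onto the $\beta$ variables. For almost every $\beta$, we get $(\pa_t\Gamma,\pa_\alpha\Gamma)\neq0$ at every zero of $\Gamma(\cdot,\cdot;\beta)$.

Fix such a $\beta$, and let $T_0$ be the first time at which $\Gamma$ vanishes. For $t<T_0$, the map $\X=z(t,q(|\ba|))\ba$ is a diffeomorphism and defines the solution. This gives (i). At time $T_0$, each zero of $\Gamma$ is a minimum in $\alpha$. So $\pa_\alpha\Gamma=0$ there, and consequently $\pa_t\Gamma<0$. Since $J=z^{n-1}\Gamma$, (ii) follows by compactness.

Finally, $j$ is Lipschitz and $j(T_0)=0$, while (ii) gives $j(t)\geq\min\{b,b(T_0-t)\}$. As $F$ and $\dot F$ are bounded, (iii) follows from $\grad\u=\dot FF^{-1}$ and $\rho=c/J$.
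\end{proof}

\subsection{A stable blowup criterion}
Near a transversal collapse, $\grad\u$ has size $1/j$. We will show that the nonlocal term $\grad\E$ has size at most $j^{-1}\ln(1/j)$, so that it cannot compete with $(\grad\u)^2$ in \eqref{eq:riccati}. The tool is the logarithmic bound for singular integrals, as in \cite{BKM}:
\begin{equation}\label{eq:log}
\|\grad\E\|_{L^\infty}\leq C\big(1+\|\rho\|_{L^\infty}\big)\ln(2+Y).
\end{equation}
To see it, note that each dyadic frequency block of $\grad\E=\grad^2\Delta^{-1}(\rho-c)$ is bounded by $C\|\rho-c\|_{L^\infty}$. The frequencies outside $[2^{-k},2^k]$ contribute at most $C(2^{-kn/2}+2^{-k(s-n/2)})Y$. Then take $k$ proportional to $\ln(2+Y)$.

\begin{proposition}\label{prop:criterion}
For each $B\geq1$ there is $\delta>0$, depending only on $B,n,s,\kappa,c$, with the following property. Suppose that a solution in $\cX$ satisfies $j_0:=j(t_0)\leq\delta$ at some time $t_0<T_*$, and that
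\begin{itemize}
\item[(i)] $\|\rho_0\|_{L^\infty}+\|F(t_0)\|_{L^\infty}+\|\dot F(t_0)\|_{L^\infty}\leq B$;
\item[(ii)] $\dot J(t_0,\ba)\leq-1/B$ whenever $J(t_0,\ba)\leq1/B$;
\item[(iii)] $Y(t_0)\leq j_0^{-B}$.
\end{itemize}
Then $T_*\leq t_0+2Bj_0$.
\end{proposition}
\begin{proof}
Suppose $T_*>t_0+2Bj_0$. The constants below depend only on $B,n,s,\kappa,c$, and $\delta$ is small in terms of them. We claim that on $[t_0,t_0+2Bj_0]$,
\begin{equation}\label{eq:boot}
\|\dot J(t)-\dot J(t_0)\|_{L^\infty}\leq\frac1{2B},\qquad\|\grad\E(t)\|_{L^\infty}\leq j(t)^{-5/4}.
\end{equation}
Both inequalities are strict at $t_0$, by \eqref{eq:log} and $\rho\leq B/j$. By continuity, it suffices to assume \eqref{eq:boot} on a subinterval $[t_0,t_1]$, and show that both inequalities are strict there.

\textit{Step 1: decay of $j$.} By (i) and \eqref{eq:boot}, $|\dot J|\leq C$. Labels with $J(t_0)>1/B$ therefore keep $J\geq1/B-Cj_0>2j_0$. All other labels have $\dot J\leq-\frac1{2B}$. Hence
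\begin{equation}\label{eq:jdecay}
j(\tau)\geq j(t)+\frac{t-\tau}{2B}\quad\text{for }t_0\leq\tau\leq t\leq t_1.
\end{equation}
In particular, for $p>0$,
\[\int_{t_0}^tj(\tau)^{-p}\,d\tau\leq2B\int_{j(t)}^{j_0}x^{-p}\,dx.\]

\textit{Step 2: bounds on $F$.} Since $\ddot F=\kappa(\grad\E)F$,
\[F(t)=F(t_0)+(t-t_0)\dot F(t_0)+\kappa\int_{t_0}^t(t-\tau)(\grad\E)F\,d\tau.\]
By Step 1, $\int_{t_0}^t(t-\tau)j^{-5/4}d\tau\leq2B\int_{t_0}^tj^{-1/4}d\tau\leq Cj_0^{3/4}$. It follows that $|F|\leq C$, and then that $|\dot F|\leq Cj^{-1/4}$.

\textit{Step 3: bounds on $\dot J$ and $\grad\u$.} Let $W=\dot F\adj F$, where $\adj F=JF^{-1}$ is the adjugate matrix. Then $W=J\grad\u$ and $\tr W=\dot J$. As $\adj F$ is a polynomial in $F$,
\begin{equation}\label{eq:W}
\dot W=\kappa J\grad\E+\dot F\,\pa_t(\adj F)=\kappa J\grad\E+O(j^{-1/2}).
\end{equation}
The trace of $J\grad\E$ is $\rho_0-cJ$, which is bounded. So $|\ddot J|\leq Cj^{-1/2}$, and $|\dot J(t)-\dot J(t_0)|\leq Cj_0^{1/2}$. This improves the first inequality in \eqref{eq:boot}.

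Next, for $\tau\leq t$ we have $J(\tau,\ba)\leq J(t,\ba)+C(t-\tau)\leq J(t,\ba)+Cj(\tau)$. Integrating \eqref{eq:W}, we obtain
\[|W(t,\ba)|\leq C+C\int_{t_0}^t\big(J(t,\ba)+j(\tau)\big)j(\tau)^{-5/4}\,d\tau\leq C+CJ(t,\ba)j(t)^{-1/4}.\]
Dividing by $J(t,\ba)$ gives $\|\grad\u(t)\|_{L^\infty}\leq C/j(t)$.

\textit{Step 4: conclusion.} We also have $\|\rho\|_{L^\infty}\leq B/j$. By \eqref{eq:tame}, (iii) and Step 1, $Y(t)\leq Cj(t)^{-C}$. Then \eqref{eq:log} yields
\[\|\grad\E\|_{L^\infty}\leq Cj^{-1}\ln(1/j)\leq\tfrac12j^{-5/4}.\]
This proves the claim. Now \eqref{eq:jdecay} gives $j(t_0+2Bj_0)\leq0$, which is impossible before $T_*$.
\end{proof}

\subsection{Superposition and the proof of generic blowup}
The last ingredient is that distant solutions interact weakly over a fixed time interval.

\begin{lemma}\label{lem:super}
Let $(\rho^1,\u^1)$ and $(\rho^2,\u^2)$ be solutions in $C([0,t_0];\cX)$, with fields $\E^1,\E^2$. For $\y\in\R^n$, set
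\[\bar\u=\u^1+\u^2(\cdot-\y),\qquad\bar\E=\E^1+\E^2(\cdot-\y),\qquad\bar\rho=c+\div\bar\E.\]
Consider any datum in $\cX$ with $\|\E_0-\bar\E(0)\|_{H^{s+1}}+\|\u_0-\bar\u(0)\|_{H^{s+1}}\leq\eta$. If $|\y|$ is large and $\eta$ is small, its solution exists on $[0,t_0]$. Moreover, uniformly over such data,
\begin{equation}\label{eq:super}
\sup_{t\leq t_0}\big(\|\u-\bar\u\|_{W^{1,\infty}}+\|\rho-\bar\rho\|_{L^\infty}\big)\to0\quad\text{as }|\y|\to\infty,\ \eta\to0.
\end{equation}
\end{lemma}
\begin{proof}
Work on the maximal subinterval of $[0,t_0]$ starting at $0$ on which the solution exists and the norm in \eqref{eq:super} is at most $1$. There, $Y$ is uniformly bounded by \eqref{eq:tame}. The differences $\bv=\u-\bar\u$ and $\G=\E-\bar\E$ satisfy
\[\pa_t\bv+(\u\cdot\grad)\bv+(\bv\cdot\grad)\bar\u=\kappa\G-\mathbf R_1,\qquad\pa_t\G+\Q\big(\rho\bv+\bar\u\,\div\G\big)=-\Q\mathbf R_2.\]
With the second solution translated by $\y$, the errors are
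\[\mathbf R_1=(\u^1\cdot\grad)\u^2+(\u^2\cdot\grad)\u^1,\qquad\mathbf R_2=(\rho^1-c)\u^2+(\rho^2-c)\u^1.\]
They tend to zero in $L^2$ as $|\y|\to\infty$, uniformly in time. Since $\G$ is a gradient, $\Q\G=\G$ and
\[\int(\G\cdot\bar\u)\,\div\G\,d\x=\int\Big(\frac12|\G|^2\,\div\bar\u-\G\cdot(\G\cdot\grad)\bar\u\Big)\,d\x.\]
The $L^2$ energy estimate and Gronwall's inequality now give $\|\bv\|_{L^2}+\|\G\|_{L^2}\to0$. By interpolation with the $H^{s+1}$ bound, $\bv$ and $\G$ tend to zero in $W^{1,\infty}$. By continuity and Theorem \ref{thm:local}, the subinterval is all of $[0,t_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $(\rho^1,\u^1)$ be a global solution, and let $\eps>0$. We will find a ball in $\cX$, centered within distance $\eps$ of its datum, on which $T_*<\infty$. This shows that every nonempty open set contains a ball free of global data, which is the assertion.

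Let $(\rho^2,\u^2)$ be a solution from Lemma \ref{lem:seed}, with $\|\u_0^2\|_{H^{s+1}}<\eps$ and lifespan $T_0$. Consider the ball of radius $\eta$ around
\begin{equation}\label{eq:center}
\big(\rho_0^1,\ \u_0^1+\u_0^2(\cdot-\y)\big)\in\cX.
\end{equation}
Fix $t_0<T_0$, and apply Lemma \ref{lem:super}. Below, $o(1)$ refers to $|\y|\to\infty$ and $\eta\to0$ with $t_0$ fixed, and is uniform over the ball and the labels.

The gradient $\grad\bar\u$ is H\"older continuous in space, uniformly in $\y$ and $t\leq t_0$. By \eqref{eq:super} and Gronwall's inequality, $(F,\dot F)$ differs by $o(1)$ from the corresponding pair for the flow of $\bar\u$. Let
\[L=2+t_0\sup_{t\leq t_0}\big(\|\u^1\|_{L^\infty}+\|\u^2\|_{L^\infty}\big).\]
A path of $\bar\u$ with $|\ba-\y|>L$ never meets the support of $\u^2(\cdot-\y)$. A path with $|\ba-\y|\leq L$ stays within distance $2L$ of $\y$, where $\u^1$ is $o(1)$ in $C^1$. Therefore
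\[(F,\dot F)(t_0,\ba)=o(1)+\begin{cases}(F^1,\dot F^1)(t_0,\ba),&|\ba-\y|>L,\\(F^2,\dot F^2)(t_0,\ba-\y),&|\ba-\y|\leq L.\end{cases}\]

On $[0,T_0]$, the matrices $F^i$ and $\dot F^i$ are bounded, $J^1$ is bounded away from zero, and $J^2$ satisfies Lemma \ref{lem:seed}(ii). So, once the $o(1)$ terms are small, hypotheses (i) and (ii) of Proposition \ref{prop:criterion} hold with a constant $B$ \emph{independent of $t_0$}. By Lemma \ref{lem:seed}(iii), \eqref{eq:super} and \eqref{eq:tame}, we also have
\[j(t_0)\leq C(T_0-t_0),\qquad Y(t_0)\leq C(T_0-t_0)^{-C},\]
again with $C$ independent of $t_0$. After enlarging $B$, hypothesis (iii) holds whenever $T_0-t_0$ is small.

Fix this $B$, and the corresponding $\delta$. Next, choose $t_0$ so close to $T_0$ that (iii) holds and $C(T_0-t_0)\leq\delta$. Finally, choose $|\y|$ large and $\eta$ small. Proposition \ref{prop:criterion} gives $T_*<\infty$ on the whole ball.

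If $\u_0^1$ is irrotational, so is the center \eqref{eq:center}. This proves the statement for irrotational data.
\end{proof}

\section{Further discussion}\label{sec:discussion}
We have shown that, for velocities decaying at infinity, the open subcritical regions of the 1D theory have no counterpart in two and three dimensions. The following questions are not settled here.

\begin{enumerate}
\item \textit{All data with zero background.} We expect that every nonzero datum in $\cX$ blows up when $c=0$. Theorem \ref{thm:generic} proves this on an open dense set, and Theorem \ref{thm:zero} proves it for every datum in its three classes. For general vorticity, \eqref{eq:action} acquires a circulation term along the path $\y$, which we cannot control. We also do not know how to remove the moment condition in Theorem \ref{thm:zero}(a).

\item \textit{Irrotational data with positive background.} In dimensions two and three, we do not know whether the equilibrium is the only global irrotational solution in $\cX$. By Theorem \ref{thm:generic}, any other one can be destroyed by an arbitrarily small perturbation.

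\item \textit{Dimension four.} If $c>0$ and $n=4$, all small radial data satisfy \eqref{eq:4D}, so Lemma \ref{lem:seed} fails. Proposition \ref{prop:criterion} and Lemma \ref{lem:super} remain valid. What is missing is a family of small non-radial solutions with transversal collapse.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BKK} J.~Bae, Y.~Kim and B.~Kwon, \emph{Delta-shock for the pressureless Euler-Poisson system}, arXiv:2407.15669.

\bibitem{BKM} J.~T.~Beale, T.~Kato and A.~Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. 94 (1984), 61--66.

\bibitem{BL} M.~Bhatnagar and H.~Liu, \emph{A complete characterization of sharp thresholds to spherically symmetric multidimensional pressureless Euler-Poisson systems}, arXiv:2302.04428.

\bibitem{CS} J.~A.~Carrillo and R.~Shu, \emph{Existence of radial global smooth solutions to the pressureless Euler-Poisson equations with quadratic confinement}, Arch. Ration. Mech. Anal. 247 (2023); arXiv:2210.13657.

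\bibitem{ChaeT} D.~Chae and E.~Tadmor, \emph{On the finite time blow-up of the Euler-Poisson equations in $\R^N$}, Commun. Math. Sci. 6 (2008), 785--789.

\bibitem{ChengT} B.~Cheng and E.~Tadmor, \emph{A sharp local blow-up condition for Euler-Poisson equations with attractive forcing}, arXiv:0902.1582.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. 57 (2004), 987--1014.

\bibitem{Dawson} J.~M.~Dawson, \emph{Nonlinear electron oscillations in a cold plasma}, Phys. Rev. 113 (1959), 383--387.

\bibitem{ELT} S.~Engelberg, H.~Liu and E.~Tadmor, \emph{Critical thresholds in Euler-Poisson equations}, Indiana Univ. Math. J. 50 (2001), 109--157.

\bibitem{EJW} L.~Ertzbischoff, C.~Jurja and K.~Widmayer, \emph{Global dynamics in the 3D pressureless Euler-Poisson system for ions}, arXiv:2606.19177.

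\bibitem{Graf} G.~M.~Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm. Math. Phys. 132 (1990), 73--101.

\bibitem{Guo} Y.~Guo, \emph{Smooth irrotational flows in the large to the Euler-Poisson system in $\R^{3+1}$}, Comm. Math. Phys. 195 (1998), 249--265.

\bibitem{IR} R.~Illner and G.~Rein, \emph{Time decay of the solutions of the Vlasov-Poisson system in the plasma physical case}, Math. Methods Appl. Sci. 19 (1996), 1409--1413.

\bibitem{KP} T.~Kato and G.~Ponce, \emph{Commutator estimates and the Euler and Navier-Stokes equations}, Comm. Pure Appl. Math. 41 (1988), 891--907.

\bibitem{LL} L.~D.~Landau and E.~M.~Lifshitz, \emph{Mechanics}, 3rd ed., Pergamon Press, 1976.

\bibitem{Masaki} S.~Masaki, \emph{Remarks on global existence of classical solution to multi-dimensional compressible Euler-Poisson equations with geometrical symmetry}, RIMS K\^oky\^uroku Bessatsu B14 (2009), 53--86.

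\bibitem{Per90} B.~Perthame, \emph{Nonexistence of global solutions to Euler-Poisson equations for repulsive forces}, Japan J. Appl. Math. 7 (1990), 363--367.

\bibitem{Per96} B.~Perthame, \emph{Time decay, propagation of low moments and dispersive effects for kinetic equations}, Comm. Partial Differential Equations 21 (1996), 659--686.

\bibitem{Roz1} O.~S.~Rozanova, \emph{On the behavior of multidimensional radially symmetric solutions of the repulsive Euler-Poisson equations}, Phys. D 443 (2023), 133578.

\bibitem{Roz2} O.~S.~Rozanova, \emph{Criterion of singularity formation for radial solutions of the pressureless Euler-Poisson equations in exceptional dimension}, arXiv:2408.13794.

\bibitem{Tan} C.~Tan, \emph{Eulerian dynamics in multi-dimensions with radial symmetry}, SIAM J. Math. Anal. 53 (2021), 3040--3071; arXiv:2007.15758.

\bibitem{Taylor} M.~E.~Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser, 1991.

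\bibitem{WTB} D.~Wei, E.~Tadmor and H.~Bae, \emph{Critical thresholds in multi-dimensional Euler-Poisson equations with radial symmetry}, Commun. Math. Sci. 10 (2012), 75--86.

\end{thebibliography}

\end{document}
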